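\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Wb}{\overline{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pf}[1]{\noindent{\bf proof:} #1 $\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\begin{center}
{\large\bf Symmetry of the Bethe ansatz recursion,\\ and formal Gaussian integrals}

\vspace{24pt}
{\bf Abstract}:
\end{center}

In this article, we give a short proof of the theorem of Eynard and Marchal
that the topological recursion at Bethe roots produces symmetric rational
functions, which solve the loop equations and do not depend on the choice of
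kernel. We show that these functions are the derivatives of one formal Gaussian
integral, centered at the Bethe roots. Symmetry is then the commutation of
partial derivatives. The same formula gives the variational equations, and the
free energies to all orders.

\section{Introduction}

In \cite{EM}, Eynard and Marchal attached a family of functions
$W_n^{(g)}(x_1,\dots,x_n)$ to a solution $s=(s_1,\dots,s_m)$ of the Bethe
equations
\begin{equation}\label{bethe}
V'(s_i)=2\hbar\sum_{j\neq i}\frac{1}{s_i-s_j},\qquad i=1,\dots,m.
\end{equation}
They used the residue recursion of \cite{Ey,EO}, with the Bethe roots in place
of branch points, and with a kernel $K$ which solves a differential equation.
That recursion singles out the first variable. Their main result is that the
$W_n^{(g)}$ are nevertheless symmetric, and moreover that they are rational,
independent of the choice of $K$, and solve the loop equations of the
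$\beta$-ensemble (studied before in \cite{CE}).

In their proof, symmetry comes from applying the recursion twice and exchanging
two residues. The function $W_3^{(0)}$ needs its own computation, and further
inductions give the variations with respect to $V$ and $\hbar$. The
construction was later extended to wave functions with infinitely many zeroes
\cite{CEM1,CEM2}, and to higher order equations \cite{BEMP,BE}. For the
ordinary topological recursion, symmetry also follows from the theory of Airy
structures \cite{KS}. For the recursion of \cite{EM}, we know of no earlier
proof shorter than the original one.

\bigskip

Here we start from functions which are symmetric by definition, and check that
they obey the recursion. Consider the action
\begin{equation}\label{action}
S(\la)=c^2\sum_{i\neq j}\ln(\la_i-\la_j)-c\sum_{i=1}^m V(\la_i),
\qquad c^2-\hbar c=\ep,
\end{equation}
where $c=\hbar+\ep/\hbar-\ep^2/\hbar^3+\cdots$. At $\ep=0$, its critical points
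are the solutions of \eqref{bethe}. Expanding $\ep\ln\int \ee^{S/\ep}d\la$
around such a point gives a power series $F=\sum_g\ep^gF^{(g)}$, and we prove
that the $W_n^{(g)}$ are the derivatives of $F^{(g)}$ with respect to the
potential. The proof consists of one integration by parts and Cauchy's formula.
It involves no iterated residue, and no special treatment of $W_3^{(0)}$.

\bigskip

The ingredients are known. Saddle point expansions of such integrals at Bethe
roots appear in the work of Reshetikhin and Varchenko \cite{RV}, and the large
$\beta$ limit of the classical ensembles in \cite{DE}. Generating correlators
by varying the potential is the loop insertion method, see \cite{ACKM}. The
closest work is \cite{EM} itself. Its section 6 derives the recursion from the
loop equations of a matrix integral, and steps 2 and 3 of our proof follow that
derivation. There, however, the topological expansion is assumed and the
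integration contour is left undetermined, so the argument gives an application
of the theorem rather than a proof of it. Also, $F^{(0)}$ and $F^{(1)}$ are
expressed through the critical value and the Hessian of an action in
\cite{EM,BEMP}, and \cite[section 7.1]{EM} compares the first orders with a
saddle point expansion in an example with $m=1$. What we add is the observation
that the formal expansion at $s$ supplies the missing integral, for all $m$ and
to all orders, and that the theorem follows from it. No result of these papers
is used in our proofs.

\subsubsection*{Outline of the article}

\begin{itemize}
\item Section \ref{secdef} recalls the kernel and the Bethe ansatz.
\item Section \ref{seccor} defines the correlators and the formal integral, and
states the results. The main one is theorem \ref{thmain}.
\item Section \ref{secapp} relates the integral to $\beta$-ensembles, with an
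example.
\item Section \ref{secconcl} contains concluding comments.
\item The proofs are in the appendices. That of the main theorem occupies
appendices \ref{apprules} and \ref{appmain}.
\end{itemize}

\section{Definitions, Bethe roots and kernel}\label{secdef}

The setting is that of \cite{EM}. Fix $\hbar\neq0$, a rational function $V'$,
and distinct points $s_1,\dots,s_m$ which are not poles of $V'$. Near each
$s_i$, fix a primitive $V$. Let
\begin{equation}
\omega(x)=\hbar\sum_i\frac1{x-s_i},\qquad Y(x)=V'(x)-2\omega(x),
\end{equation}
and let $T$ be the symmetric matrix
\begin{equation}
T_{ii}=\frac{V''(s_i)}{\hbar}+\sum_{j\neq i}\frac{2}{(s_i-s_j)^2},
\qquad T_{ij}=-\frac{2}{(s_i-s_j)^2}\quad(i\neq j).
\end{equation}
Given an $m\times m$ matrix $A$, put $b_i(x_0)=\sum_jA_{ij}(x_0-s_j)^{-2}$ and
\begin{equation}
G(x_0,x)=\frac1{x-x_0}+2\sum_i\frac{b_i(x_0)}{x-s_i},\qquad
B(x_0,x)=-\frac12\,\partial_xG(x_0,x).
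\end{equation}
We write $\Res_{x\to s}$ for $\sum_i\Res_{x\to s_i}$. The variables
$x_0,x_1,\dots$ are always kept away from the $s_i$.

\begin{definition}
A kernel is a function $K(x_0,x)$, holomorphic in $x$ near each $s_i$, such
that
\begin{equation}\label{eqK}
\big(Y(x)+\hbar\,\partial_x\big)K(x_0,x)=-G(x_0,x).
\end{equation}
\end{definition}

\begin{lemma}\label{lemK}
A kernel exists if and only if the Bethe equations \eqref{bethe} hold and
$TA=1$. Every kernel satisfies $\hbar K(x_0,s_i)=b_i(x_0)$.
\end{lemma}
\pf{see appendix \ref{appK}.}

From now on we assume \eqref{bethe} and $A=T^{-1}$. By lemma \ref{lemK}, this
is exactly what is needed for the recursion to be defined.

\section{Correlators and free energies}\label{seccor}

\subsection{Definition of correlators}

\begin{definition}[\cite{EM}]
Let $W_1^{(0)}=\omega$ and $W_2^{(0)}=B$. For $2g+n\geq2$ and
$J=\{x_1,\dots,x_n\}$, let
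\begin{multline}\label{rec}
W_{n+1}^{(g)}(x_0,J)=\Res_{x\to s}K(x_0,x)\Big(\Wb_{n+2}^{(g-1)}(x,x,J)\\
+\sideset{}{'}\sum_{h,I}W_{|I|+1}^{(h)}(x,I)\,
W_{n-|I|+1}^{(g-h)}(x,J\setminus I)\Big).
\end{multline}
The sum runs over $0\leq h\leq g$ and $I\subset J$, and the prime removes
$(h,I)=(0,\emptyset)$ and $(g,J)$. Terms with a negative upper index are zero,
and $\Wb_n^{(g)}=W_n^{(g)}$ except for
\begin{equation}
\Wb_2^{(0)}(x_1,x_2)=B(x_1,x_2)-\frac1{2(x_1-x_2)^2}.
\end{equation}
\end{definition}

\subsection{Definition of the formal integral}

Let $S$ be the action \eqref{action}, with fixed branches of the logarithms. It
is holomorphic near $(\la,\ep)=(s,0)$, and
\begin{equation}
\partial_{\la_i}S=2c^2\sum_{j\neq i}\frac1{\la_i-\la_j}-c\,V'(\la_i).
\end{equation}
Thus at $(s,0)$ its gradient vanishes and its Hessian is $-\hbar^2T$. Choose a
branch of the square root near the eigenvalues of $A$, and let $M=\sqrt A$.
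This matrix is a polynomial in $A$, so it is symmetric and $MTM=1$. The
substitution
\begin{equation}\label{subs}
\la=s+\frac{\sqrt\ep}{\hbar}\,Mu\qquad\text{gives}\qquad
\frac{S(\la)}{\ep}=\frac{S(s)}{\ep}-\frac{u\cdot u}{2}+R,
\end{equation}
where $R$ is a power series in $\sqrt\ep$ without constant term, whose
coefficients are polynomials in $u$.

\begin{definition}
For $f$ holomorphic near $(\la,\ep)=(s,0)$, let
\begin{equation}\label{defZ}
Z[f]=\ee^{S(s)/\ep}\,\det M\int_{\mathbb R^m}\frac{du}{(2\pi)^{m/2}}\;
\ee^{-u\cdot u/2}\,f(\la)\,\ee^{R},
\end{equation}
where $f(\la)\ee^R$ is expanded in $\sqrt\ep$ and integrated term by term, and
$\ee^{S(s)/\ep}$ is kept as a symbol. We set
\begin{equation}
\langle f\rangle=\frac{Z[f]}{Z[1]},\qquad
F=\ep\ln Z[1]=\sum_{g\geq0}\ep^gF^{(g)}.
\end{equation}
\end{definition}

Odd powers of $\sqrt\ep$ drop out, since the integrand is invariant under
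$(\sqrt\ep,u)\to(-\sqrt\ep,-u)$. Hence $\langle f\rangle$ and $F$ are power
series in $\ep$, with
\begin{equation}\label{leading}
\langle f\rangle=f(s)+O(\ep),\qquad F=S(s)+\ep\ln\det M+O(\ep^2).
\end{equation}

Suppose that $V$ or $\hbar$ depends holomorphically on small parameters. Since
$T$ is invertible, the implicit function theorem shows that the Bethe roots do
too. We always center \eqref{defZ} at these moving roots, and keep the same
branches. Then $M$ and every $F^{(g)}$ are holomorphic in the parameters.

The symbol $Z[f]$ obeys the usual rules for $\int f\,\ee^{S/\ep}d\la$:

\begin{lemma}\label{lemrules}
\begin{enumerate}
\item[(a)] Each coefficient of $\langle f\rangle$ is a finite linear
combination of derivatives of $f$ at $(s,0)$. The weights do not depend on $f$,
and are holomorphic in the parameters.
\item[(b)] $Z[\ep\,\partial_{\la_i}f+f\,\partial_{\la_i}S]=0$.
\item[(c)] If $V$ depends on a parameter $t$ and $f$ does not, then
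$\ep\,\partial_tZ[f]=Z[f\,\partial_tS]$, where $\partial_tS$ is taken at fixed
$\la$.
\end{enumerate}
\end{lemma}
\pf{see appendix \ref{apprules}.}

\begin{definition}
Let $F_t$ be the series $F$ for the potential
$V_t(\la)=V(\la)-\sum_{a=1}^n t_a/(x_a-\la)$. We set
\begin{equation}\label{defcW}
\cW_n(x_1,\dots,x_n)=\sum_{g\geq0}\ep^g\,\cW_n^{(g)}(x_1,\dots,x_n)
=\frac{\partial^nF_t}{\partial t_1\cdots\partial t_n}\bigg|_{t=0}.
\end{equation}
\end{definition}

The $x_a$ need not be distinct here. Since partial derivatives commute,
$\cW_n$ is symmetric.

\subsection{Properties of correlators}

The following theorem contains theorems 3.1 to 3.4 of \cite{EM}.

\begin{theorem}\label{thmain}
For every kernel $K$, the recursion \eqref{rec} is well defined, and for all
$n\geq1$, $g\geq0$:
\begin{equation}\label{main}
\boxed{\;\Wb_n^{(g)}=\cW_n^{(g)}\;}
\end{equation}
Moreover:
\begin{enumerate}
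\item $W_n^{(g)}$ is symmetric in all its variables.
\item $W_n^{(g)}$ does not depend on the choice of $K$.
\item $\Wb_n^{(g)}$ is rational. In each variable, it has poles only at the
$s_i$ and vanishes at infinity.
\item The loop equations hold. That is, for all $n,g\geq0$,
\begin{align}
P_{n+1}^{(g)}(x;J)={}&\big(\hbar\partial_x-V'(x)\big)\Wb_{n+1}^{(g)}(x,J)
+\Wb_{n+2}^{(g-1)}(x,x,J)\nonumber\\
&+\sum_{h,I}\Wb_{|I|+1}^{(h)}(x,I)\,\Wb_{n-|I|+1}^{(g-h)}(x,J\setminus I)
\nonumber\\
&+\sum_{a=1}^n\partial_{x_a}
\frac{\Wb_n^{(g)}(x,J\setminus x_a)-\Wb_n^{(g)}(J)}{x-x_a}\label{loop}
\end{align}
is a rational function of $x$ with poles only at those of $V'$. Its order is at
most that of $V'$ at a finite pole, and less than that of $V'$ at a pole at
infinity.
\end{enumerate}
\end{theorem}
\pf{see appendix \ref{appmain}.}

The sum in \eqref{loop} has no prime. For $(g,n)\neq(0,0)$, its two terms
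containing $\omega$ turn $-V'$ into $-Y$, which is the form used in \cite{EM}.

\begin{remark}\rm\small
In \cite[appendix C]{EM}, the loop equations are deduced from the linear
independence of the Taylor coefficients of $K$ at $x=s_i$. However, the
coefficient of $(x-s_i)^2$ can be set to zero by adding a homogeneous solution
of \eqref{eqK}. That argument therefore needs a supplement to exclude a term
$(x-s_i)^{-3}$ in $P_{n+1}^{(g)}$. The difficulty does not arise here, because
the loop equations are proved before $K$ is used.
\end{remark}

The remaining properties (theorems 3.5 to 3.8 of \cite{EM}) need no further
induction. We write $\Wb_0^{(g)}=F^{(g)}$.

\begin{theorem}\label{thvar}
For all $n,g\geq0$, and any variation $\delta V$ holomorphic near the $s_i$:
\begin{align}
\delta\Wb_n^{(g)}(J)&=-\Res_{x\to s}\,\delta V(x)\,\Wb_{n+1}^{(g)}(x,J),
\label{var}\\
(2-2g-n-\hbar\partial_\hbar)\,\Wb_n^{(g)}(J)
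&=-\Res_{x\to s}\,V(x)\,\Wb_{n+1}^{(g)}(x,J).\label{hom}
\end{align}
For $n\geq1$ and $k=0,1$:
\begin{equation}\label{ward}
\sum_{a=1}^n\partial_{x_a}\Big(x_a^k\,\Wb_n^{(g)}(J)\Big)
=-\Res_{x\to s}\,x^k\,V'(x)\,\Wb_{n+1}^{(g)}(x,J).
\end{equation}
\end{theorem}
\pf{see appendix \ref{appvar}.}

\begin{theorem}\label{th3}
The three point function is
\begin{equation}
W_3^{(0)}(x_0,x_1,x_2)=4\Res_{x\to s}\frac{B(x_0,x)B(x_1,x)B(x_2,x)}{Y'(x)}.
\end{equation}
\end{theorem}
\pf{see appendix \ref{app3}.}

\subsection{Free energies}

Since $c=\hbar+\ep/\hbar+O(\ep^2)$ and $c^2=\hbar^2+2\ep+O(\ep^2)$, formula
\eqref{leading} gives
\begin{align}
F^{(0)}&=\hbar^2\sum_{i\neq j}\ln(s_i-s_j)-\hbar\sum_iV(s_i),\\
F^{(1)}&=\frac12\ln\det A+2\sum_{i\neq j}\ln(s_i-s_j)-\frac1\hbar\sum_iV(s_i).
\end{align}
These are the expressions of \cite{EM}. For $g\geq2$, the free energy is
defined there as a solution of \eqref{hom} with $n=0$, and is required to
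satisfy \eqref{var}. Our $F^{(g)}$ has both properties. We make no claim about
the representation in \cite{EM} by an integral starting at $\hbar=0$, which
need not converge.

\section{Application: $\beta$-ensembles}\label{secapp}

Take $\ep=N^{-2}$ and $c=\sqrt\beta/N$. Then
$\hbar=(\sqrt\beta-1/\sqrt\beta)/N$, and up to a constant phase
\begin{equation}
\ee^{S/\ep}=\prod_{i<j}(\la_i-\la_j)^{2\beta}\,
\prod_i\ee^{-N\sqrt\beta\,V(\la_i)}.
\end{equation}
So the recursion computes the formal expansion of the $\beta$-ensemble with $m$
eigenvalues around the configuration $s$. In this regime $m$ and $\hbar$ are
fixed, and $\beta\sim N^2\hbar^2$ is large.

\subsection{Example}

Let $m=1$, $s_1=0$ and $V'(x)=v_2x+v_3x^2+\cdots$. Up to $O(\ep^2)$, the only
nonzero moments of positive degree are
$\langle\la\rangle=-\ep v_3/(\hbar v_2^2)$ and
$\langle\la^2\rangle=\ep/(\hbar v_2)$. By \eqref{cum} below,
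$\cW_1(x)=c\,\langle(x-\la)^{-1}\rangle$, so that
\begin{equation}
W_1^{(1)}(x)=\frac1{\hbar x}-\frac{v_3}{v_2^2\,x^2}+\frac1{v_2\,x^3}.
\end{equation}
This agrees with the value found from the recursion in \cite[appendix M]{EM}.

\section{Conclusion}\label{secconcl}

The recursion of \cite{EM} shows that the loop equations have at most one
rational solution with the prescribed poles. The hard part of the theorem is
that a solution exists and is symmetric, and the formal integral at the Bethe
roots provides one.

Our argument uses the finiteness of $m$. It does not cover the wave functions
with infinitely many zeroes of \cite{CEM1,CEM2}. It would be interesting to
apply it to the two-matrix recursion of \cite{BEMP}, where an action for the
Bethe roots is already known.

\appendix

\section{Appendix: Proof of lemma \ref{lemK}}\label{appK}

With $\psi=\ee^{-V/2\hbar}\prod_i(x-s_i)$, equation \eqref{eqK} reads
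$\hbar\,(K/\psi^2)'=-G/\psi^2$. The right side has at most a triple pole at
$s_i$, so a holomorphic $K$ exists if and only if $G/\psi^2$ has no residue
there. Put $z=x-s_i$ and $y_i=V'(s_i)-2\hbar\sum_{j\neq i}(s_i-s_j)^{-1}$. Then
\begin{equation}\label{expY}
Y=-\frac{2\hbar}{z}+y_i+\hbar T_{ii}\,z+O(z^2),
\end{equation}
and so $\psi^{-2}$ is a nonzero multiple of
$z^{-2}\exp\big(y_iz/\hbar+T_{ii}z^2/2+O(z^3)\big)$. The residue of $G/\psi^2$
is therefore a nonzero multiple of
\begin{equation}
\sum_jT_{ij}b_j-\frac1{(x_0-s_i)^2}
+\frac{y_i}{\hbar}\Big(\frac1{s_i-x_0}+\sum_{j\neq i}\frac{2b_j}{s_i-s_j}
+\frac{y_i}{\hbar}\,b_i\Big).
\end{equation}
As a function of $x_0$, this has residue $-y_i/\hbar$ at $s_i$. Hence it
vanishes identically for all $i$ if and only if all $y_i=0$ and $TA=1$.
Finally, the coefficient of $z^{-1}$ in \eqref{eqK} gives
$\hbar K(x_0,s_i)=b_i(x_0)$. $\square$

\section{Appendix: Proof of lemma \ref{lemrules}}\label{apprules}

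(a) Each order of \eqref{defZ} involves finitely many Taylor coefficients of
$f$, linearly, multiplied by Gaussian moments of polynomials whose coefficients
are holomorphic in the parameters.

(b) The integrand is $\ep\,\partial_{\la_i}(f\ee^{S/\ep})$. By \eqref{subs},
each of its orders is a sum of $u$-derivatives of polynomials times
$\ee^{-u\cdot u/2}$, and these integrate to zero.

(c) Differentiate \eqref{defZ} at fixed $u$, with a dot for $\partial_t$. The
point $\la$ moves with velocity $v=\dot s+\dot MM^{-1}(\la-s)$, whose
divergence in $\la$ is $\mathrm{tr}\,\dot MM^{-1}=\partial_t\ln\det M$.
Therefore
\begin{equation}
\ep\,\frac{d}{dt}\Big(\det M\;f\,\ee^{S/\ep}\Big)
=\det M\,\Big(f\,\partial_tS\;\ee^{S/\ep}
+\sum_i\ep\,\partial_{\la_i}\big(v_if\,\ee^{S/\ep}\big)\Big).
\end{equation}
The last sum integrates to zero by (b). $\square$

\section{Appendix: Proof of theorem \ref{thmain}}\label{appmain}

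We first prove properties 3 and 4 for the functions $\cW_n^{(g)}$, and then
prove \eqref{main}. Properties 1 and 2 are immediate from \eqref{main} and
\eqref{defcW}. Let $\langle\,\cdot\,\rangle_t$ be the average for the potential
$V_t$, and write
\begin{equation}
\phi(x)=c\sum_i\frac1{x-\la_i},\qquad
\partial_J=\partial_{t_1}\cdots\partial_{t_n}\big|_{t=0}.
\end{equation}

\subsection*{Step 1: rationality}

For the potential $V_t$ we have $\partial_{t_a}S=\phi(x_a)$. By lemma
\ref{lemrules}(c), each $\ep\,\partial_{t_a}$ inserts a factor $\phi(x_a)$ in
$Z$. So the derivatives of $\ln Z[1]$ are cumulants:
\begin{equation}\label{cum}
\cW_n(J)=\ep^{1-n}\,\langle\phi(x_1)\cdots\phi(x_n)\rangle_{\rm conn}.
\end{equation}
The cumulant is a linear combination, over the partitions of $J$, of the
products of the averages of the blocks. By lemma \ref{lemrules}(a),
$\cW_n^{(g)}$ is thus a finite linear combination of products
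$\prod_{a=1}^n(x_a-s_{i_a})^{-k_a}$ with all $k_a\geq1$. This is property 3.
By \eqref{leading}, we also have $\cW_1^{(0)}=\omega$.

\subsection*{Step 2: loop equations}

Formula \eqref{cum} with $n=1,2$ holds for the potential $V_t$ as well.
Differentiating it in $t$ and using \eqref{defcW} gives
\begin{equation}\label{ins}
\begin{aligned}
\partial_J\langle\phi(x)\rangle_t&=\cW_{n+1}(x,J),\\
\partial_J\big(\langle\phi(x)^2\rangle_t-\langle\phi(x)\rangle_t^2\big)
&=\ep\,\cW_{n+2}(x,x,J).
\end{aligned}
\end{equation}
Now take $f=1/(x-\la_i)$ in lemma \ref{lemrules}(b), and sum over $i$.
Symmetrizing in $i,j$ and using $c^2-\ep=\hbar c$, we have
\begin{equation}
\sum_i\frac{\ep}{(x-\la_i)^2}
+\sum_{i\neq j}\frac{2c^2}{(\la_i-\la_j)(x-\la_i)}=\phi(x)^2+\hbar\,\phi'(x).
\end{equation}
With $q(x,\la)=\dfrac{V'(x)-V'(\la)}{x-\la}$, the potential contributes
\begin{equation}
-c\sum_i\frac{V_t'(\la_i)}{x-\la_i}=-V'(x)\phi(x)+c\sum_iq(x,\la_i)
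+\sum_at_a\,\partial_{x_a}\frac{\phi(x)-\phi(x_a)}{x-x_a}.
\end{equation}
Hence
\begin{multline}\label{SD}
\Big\langle\phi(x)^2+\big(\hbar\partial_x-V'(x)\big)\phi(x)
+\sum_at_a\,\partial_{x_a}\frac{\phi(x)-\phi(x_a)}{x-x_a}\Big\rangle_t\\
=-\Big\langle c\sum_iq(x,\la_i)\Big\rangle_t.
\end{multline}
Apply $\partial_J$ and take the coefficient of $\ep^g$. In the term carrying
the factor $t_a$, the derivative $\partial_{t_a}$ must remove that factor. The
remaining average is taken at $t_a=0$, so $\partial_{x_a}$ can be moved outside
it. By \eqref{ins} and the Leibniz rule, the left side becomes the expression
\eqref{loop}, written with $\cW$ in place of $\Wb$.

By lemma \ref{lemrules}(a), the right side becomes a finite linear combination
of the functions $\partial_\la^kq(x,\la)|_{\la=s_i}$, with coefficients
independent of $x$. These functions are rational in $x$. They are regular
wherever $V'$ is, including at the $s_i$, because $q$ is regular on the
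diagonal. At a finite pole of $V'$ their order is at most that of $V'$, and at
infinity they are $O\big((1+|V'(x)|)/|x|\big)$. This is property 4.

\subsection*{Step 3: the recursion}

Let $f(x)$ be rational, with poles only at the $s_i$, and vanishing at
infinity. The residues of $G(x_0,x)f(x)$ add up to zero. Using \eqref{eqK} and
integrating by parts, we get for any kernel $K$:
\begin{equation}\label{cauchy}
f(x_0)=-\Res_{x\to s}G(x_0,x)f(x)
=\Res_{x\to s}K(x_0,x)\,\big(Y(x)-\hbar\partial_x\big)f(x).
\end{equation}
By step 1, we may take $f(x)=\cW_{n+1}^{(g)}(x,J)$. By step 2, for
$(g,n)\neq(0,0)$ the function $(Y-\hbar\partial_x)f$ equals
\begin{multline}\label{source}
\cW_{n+2}^{(g-1)}(x,x,J)
+\sideset{}{'}\sum_{h,I}\cW_{|I|+1}^{(h)}(x,I)\,
\cW_{n-|I|+1}^{(g-h)}(x,J\setminus I)\\
+\sum_a\frac{\cW_n^{(g)}(x,J\setminus x_a)}{(x-x_a)^2}
\end{multline}
up to terms regular at the $s_i$. Such terms do not contribute to
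\eqref{cauchy}.

For $(g,n)=(0,1)$, the expression \eqref{source} is $\omega(x)/(x-x_1)^2$. By
lemma \ref{lemK},
\begin{equation}
\cW_2^{(0)}(x_0,x_1)=\sum_i\frac{b_i(x_0)}{(x_1-s_i)^2}=\Wb_2^{(0)}(x_0,x_1).
\end{equation}

For $2g+n\geq2$, add $\frac12(x-x_a)^{-2}$ to every factor
$\cW_2^{(0)}(x,x_a)$ in the primed sum, which turns that factor into $B$. This
produces exactly the last sum of \eqref{source}, together with the regular term
$\frac12(x-x_1)^{-2}(x-x_2)^{-2}$ when $(g,n)=(0,2)$. So \eqref{cauchy} is the
recursion \eqref{rec}.

The two families have the same initial terms and obey the same recursion.
Therefore \eqref{main} holds by induction on $2g+n$, and all the residues in
\eqref{rec} are those of meromorphic functions. $\square$

\section{Appendix: Proof of theorem \ref{thvar}}\label{appvar}

The proof of \eqref{main} only used that $V$ is holomorphic near the $s_i$, so
\eqref{main} remains true when $V$ and $\hbar$ vary. For $p$ holomorphic near
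the $s_i$, we have $c\sum_ip(\la_i)=\frac1{2\pi\mathrm i}\oint p(x)\phi(x)\,dx$,
on small fixed circles around the $s_i$. Lemma \ref{lemrules}(a) and
\eqref{ins} then give
\begin{equation}\label{lin}
\partial_J\Big\langle c\sum_ip(\la_i)\Big\rangle_t
=\Res_{x\to s}\,p(x)\,\cW_{n+1}(x,J).
\end{equation}

$\bullet$ By lemma \ref{lemrules}(c),
$\delta F_t=-\langle c\sum_i\delta V(\la_i)\rangle_t$. Applying $\partial_J$
and \eqref{lin} gives \eqref{var}.

$\bullet$ For $\mu$ near $1$, replace $(V,\hbar,t,\ep)$ by
$(\mu V,\mu\hbar,\mu t,\mu^2\ep)$. Then $c$ becomes $\mu c$, while $s$, $M$,
$\sqrt\ep/\hbar$ and $S/\ep$ are unchanged. So $Z[1]$ is unchanged, and
$\cW_n^{(g)}$ is homogeneous of degree $2-2g-n$ in $(V,\hbar)$. Euler's
relation and \eqref{var} with $\delta V=V$ give \eqref{hom}.

$\bullet$ Take $f=\la_i^k$ in lemma \ref{lemrules}(b), with $k=0,1$, and sum
over $i$. Since $\la^k/(x-\la)^2=-\partial_x\big(x^k/(x-\la)\big)$, we obtain
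\begin{equation}
\Big\langle c\sum_i\la_i^kV'(\la_i)
+\sum_at_a\,\partial_{x_a}\big(x_a^k\phi(x_a)\big)\Big\rangle_t
=k\,m\,\big(\ep+(m-1)c^2\big).
\end{equation}
The right side does not depend on $t$. Applying $\partial_J$ with $n\geq1$, and
using \eqref{lin}, gives \eqref{ward}. $\square$

\section{Appendix: Proof of theorem \ref{th3}}\label{app3}

Work near one root, with $z=x-s_i$. Write $K_a=K(x_a,x)$, $B_a=B(x_a,x)$ and
$k_a=K(x_a,s_i)$, with primes for $\partial_x$. By \eqref{eqK}, we have
$2B_a=(YK_a+\hbar K_a')'$. By \eqref{expY}, we have $Y=-2\hbar/z+O(z)$, so
$Y^2-2\hbar Y'$ is regular, and $Y(K_a-k_a)+\hbar K_a'$ is a constant plus
$O(z^2)$. It follows that $2B_a=k_aY'+O(z)$, and hence
\begin{equation}
4B_1B_2/Y'=k_1k_2\,Y'+O(z).
\end{equation}
Now $2B_0=Y'K_0+E$, where $E=YK_0'+\hbar K_0''$ has at most a simple pole.
Therefore
\begin{align}
\Res_{x\to s_i}\Big(\frac{4B_0B_1B_2}{Y'}-2K_0B_1B_2\Big)
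&=\frac{k_1k_2}{2}\Res_{x\to s_i}E\,Y'\nonumber\\
&=\frac{k_1k_2}{4}\Res_{x\to s_i}K_0'\,\big(Y^2-2\hbar Y'\big)'=0,
\end{align}
where the second equality is an integration by parts. The theorem follows,
since $W_3^{(0)}=2\Res_{x\to s}K_0B_1B_2$ by \eqref{rec}. $\square$

\end{document}
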